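# A convergent ghost fluid method for interfaces in relativistic hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study level set and ghost fluid simulations of relativistic fluids separated by sharp interfaces. We prove that a conservative, first order method of this type converges, along subsequences, to an entropy solution. There may be any finite number of barotropic fluids, with unrelated equations of state, and the data need only be bounded. Shocks of any strength may therefore hit the interfaces, and vacuum may open and close. In special relativity the result holds for all time. In general relativity, with plane symmetry or with spherical symmetry away from the centre, it holds while the first derivatives of the computed metric stay bounded, which they do for a positive time. The time step depends only on the speed of light.

## I. Introduction

The transition layers inside a neutron star are far thinner than any affordable grid spacing. Millmore and Hawke [1] proposed treating them as sharp interfaces, located by a level set and coupled by the Ghost Fluid condition of Fedkiw et al. [2]. Their tests in 1+1 dimensions indicated convergence in both special and general relativity. They also pointed out that the condition can give wrong wave patterns when a strong shock meets an interface between very different materials [3].

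Several remedies exist in Newtonian hydrodynamics. The ghost state can be taken from a two-material Riemann problem [3], and conservation can be restored in the cells next to the interface [4–6]. The analysis of ghost fluid methods has concerned local errors for a Riemann problem [7] and elliptic equations [8]. In relativity there are now Lagrangian schemes that keep the state physical [9], bound-preserving entropy stable schemes for one fluid [10], and methods that track a stellar surface [11]. To our knowledge no ghost fluid method, relativistic or not, has been proved to converge when shocks interact with interfaces.

The closest existence theorems, due to Amadori, Baiti, Corli and Dal Santo [12], treat isothermal Newtonian fluids with one or two interfaces. They require the variation of the data to lie below a threshold that shrinks as the interfaces become stronger. Arbitrary bounded data have been handled by compensated compactness for a single Newtonian gas [13,14], for a gas with a free piston [15], and for a single relativistic fluid [16]. For weak solutions with self-gravity see [17,18].

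Here we prove convergence for any finite number of interfaces, with no restriction on the size of the data or the contrast between the fluids. The main obstacle is a pointwise bound. A wave trapped in a layer can be amplified at every reflection, and compressing the layer makes the reflections more frequent. We show that one reflection at most triples the bound on the Riemann invariants. We also show that the energy and entropy balances give each layer a minimum width, independently of any pointwise bound. Since numerical signals have bounded speed, only finitely many amplifications occur in finite time.

The scheme combines known ideas from [3–6], and the compactness argument follows [13,14] and uses a theorem of Chen and Schrecker [16]. The new contributions are the estimates for interfaces and the convergence theorem. We assume that the pressure depends only on the energy density, so the thermal γ-law of [1] is not covered.

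Section II gives the model and section III the method. Section IV states and proves the theorem. The appendix shows why we replace the boundary condition of [1,2]. We set $G=1$ and take the speed of light to be one.

## II. Modelling sharp interfaces

### A. The continuum model

The metric is
$$ds^2=\Omega^2(-dt^2+dx^2)+r^2d\omega_\kappa^2,\qquad \Omega=\exp\alpha,\quad r=\exp\beta,\quad x\in\mathbb R,$$
where $d\omega_\kappa^2$ is the metric of the plane ($\kappa=0$) or unit sphere ($\kappa=1$). "Flat space" means $\alpha=\beta=\kappa=0$ with gravity switched off.

Curves $X_1(t)<\dots<X_m(t)$ divide spacetime into layers. Each layer contains a perfect fluid with energy density $e$, rest-mass density $\rho_0$, velocity $v=\tanh\theta$ and Lorentz factor $W=\cosh\theta$. The interfaces move with the fluid, and the pressure is continuous across them.

Each layer has its own law $p(e)$, subject to the following assumptions.

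* **(A1)** For $e>0$, $p$ is smooth, $0<p'<1$ and $p''>0$.
* **(A2)** Near $e=0$, $p=C_0e^\gamma(1+P(e))$ with $C_0>0$, $1<\gamma<3$, and $|P^{(n)}(e)|\le C_ne^{\gamma-1-n}$ for every $n\ge0$.
* **(A3)** If gravity is present, $\sup p'<1$.

The polytropes $p\propto\rho^\gamma$, $e=\rho+p/(\gamma-1)$ satisfy (A1) and (A2) for $1<\gamma\le2$, and (A3) for $\gamma<2$. As in [19], we conserve energy and momentum across shocks.

Put $N=e+p$, $c=\sqrt{p'}$ and
$$k=\int_0^e\frac{c\,de}{N},\qquad T=\exp\int_0^e\frac{c^2\,de}{N},\qquad \sigma=\frac NT,\qquad \Sigma=\sigma W .$$
We regard $\sigma$ as the entropy density. As functions of $k$ these satisfy $T_k=cT$ and $\sigma_k=\sigma/c$. Both $k$ and $T$ tend to infinity with $e$, because $c$ increases and $N\le2e$. Near vacuum, (A2) gives
$$c\asymp k,\qquad c_k=\frac{Np''}{2p'}=O(1),\qquad \sigma\asymp e\asymp k^{2/(\gamma-1)}. \tag{2.1}$$
The Riemann invariants and characteristic speeds are
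$$w_\pm=k\pm\theta,\qquad \lambda_\pm=\frac{v\pm c}{1\pm cv}.$$
In vacuum we set $w_\pm=-\infty$ and $v=0$.

### B. Numerical model

#### 1. Boundary location

Interface $i$ is the zero of the level set $\phi_i=x-X_i(t)$. As in [1], we advect it with the velocity at the boundary. Two bodies separated by vacuum share one interface, which lies in the gap. Their collision needs no special treatment.

#### 2. Boundary condition

The interface velocity and pressure come from the Riemann problem between the adjacent states $L$ and $R$.

A left-facing wave entering a non-vacuum state $L$ is a rarefaction if it lowers the pressure. Then $w_+$ is constant, and $\lambda_-$ increases through the fan by (A1). Otherwise it is a shock. Write $\delta e=e-e_L>0$ and $\delta p=p-p_L$. The jump conditions [20] give $\theta=\theta_L-\Theta$, where
$$\sinh^2\Theta=\frac{\delta p\,\delta e}{NN_L},\qquad u^2=\frac{1+N_L/\delta e}{1+N_L/\delta p}<1 .$$
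Here $u$ is the upstream speed in the frame of the shock. The downstream speed in that frame is $\delta p/(u\,\delta e)\in(0,1)$.

**Lemma 1.** *Along the shock curve, $d\Theta/de\ge dk/de$ and $du/de>0$.*

*Proof.* Let $g=\sinh^2\Theta$, so that $1+g=(e+p_L)(e_L+p)/(NN_L)$. The arithmetic–geometric mean inequality gives
$$g'=\frac{c^2\,\delta e\,(e+p_L)+\delta p\,(e_L+p)}{N^2N_L}\ge\frac{2c}N\sqrt{g(1+g)} .$$
This says $\Theta'\ge c/N$. Also
$$(\log u^2)'=N_L\left[\frac{c^2}{\delta p(\delta p+N_L)}-\frac1{\delta e(\delta e+N_L)}\right]>0,$$
since $\delta p\le c^2\delta e$ and $\delta p<\delta e$. ∎

Define $\Phi_L(p)=k-k_L$ for $p\le p_L$ and $\Phi_L(p)=\Theta$ for $p>p_L$. This function is continuous, strictly increasing and unbounded, and $\Phi_L\ge k-k_L$. Define $\Phi_R$ in the same way, using the law on the right.

If $w_+(L)+w_-(R)>0$, there is a unique $p^*>0$ with
$$\theta^*=\theta_L-\Phi_L(p^*)=\theta_R+\Phi_R(p^*). \tag{2.2}$$
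Otherwise any matter present rarefies to vacuum. We then set $p^*=0$ and take $\theta^*$ to be the point of $[w_+(L),-w_-(R)]$ closest to zero.

The interface moves at $v^*=\tanh\theta^*$. The ghost state of each fluid has pressure $p^*$ and velocity $v^*$, with that fluid's own law. The same construction solves the Riemann problem within one fluid. All wave speeds lie in $(-1,1)$.

**Lemma 2.** *To the left of $x/t=v^*$ the Riemann solution satisfies $w_+\le w_+(L)$ and*
$$w_-\le\begin{cases}\max\{w_-(L),\,w_-(R)\}&\text{within one fluid},\\ \max\{w_-(L),\,w_+(L)+2w_-(R)\}&\text{at an interface}.\end{cases}$$
*The mirror statements hold on the right.*

*Proof.* In a left-facing rarefaction $w_+$ is constant and $w_-$ decreases. This settles the case $p^*=0$, and otherwise leaves only the star state.

Let $k_1,k_2$ be the values of $k$ at pressure $p^*$ for the left and right laws. Lemma 1 and (2.2) give $k_1+\theta^*\le w_+(L)$ and $k_2-\theta^*\le w_-(R)$. Within one fluid $k_1=k_2$, which is the claim. At an interface,
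$$k_1-\theta^*=(k_1+\theta^*)+2(k_2-\theta^*)-2k_2\le w_+(L)+2w_-(R).\qquad∎$$

## III. Implementation

### A. Formulation

#### 1. Hydrodynamics

The conserved variables are $D=\rho_0W$ and $U=(E,S)=(NW^2-p,\;NW^2v)$. The flux of $U$ is $F=(S,\Pi)$, where $\Pi=Sv+p$.

The non-vacuum states correspond one-to-one to the cone $E>|S|$. Indeed, $e$ is the unique root in $(0,E]$ of the increasing function $e-E+S^2/(E+p(e))$, and then $v=S/(E+p)$. Vacuum is $U=0$.

The equations of motion are
$$\partial_tU+\partial_xF=G, \tag{3.1}$$
$$G=-2(\alpha+\beta)_tU-2(\alpha+\beta)_xF+\big((e-p)\alpha_t-2p\beta_t,\;-(e-p)\alpha_x+2p\beta_x\big).$$
Let $1_i$ be the indicator function of layer $i$, and let $\Gamma=(\partial_t+v\partial_x)(\alpha+2\beta)$. For each layer we also require
$$\partial_t(1_iD)+\partial_x(1_iDv)=-1_iD\Gamma,\qquad \partial_t(1_i\Sigma)+\partial_x(1_i\Sigma v)\ge-1_i\Sigma\Gamma. \tag{3.2}$$

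An *entropy solution* consists of timelike Lipschitz curves $X_i$ and functions $U,D$, bounded on compact time intervals, that satisfy (3.1) and (3.2) as distributions with the given initial data. The test functions may overlap the interfaces.

This definition contains the interface conditions. Suppose $U$ has one-sided traces on an interface, and work in its rest frame. The inequality in (3.2) gives $\Sigma v\le0$ on the left and $\Sigma v\ge0$ on the right. The energy flux $NW^2v$ is continuous by (3.1), so it vanishes on both sides. Each side is thus at rest or in vacuum, and momentum balance makes $p$ continuous.

We assume that the data are measurable and that:

* $w_\pm\le M_0$ for some $M_0\ge0$, so $e$ is bounded and $|v|$ stays away from one;
* $0\le D\le Y_0\Sigma$ for some $Y_0$;
* each bounded layer contains some matter.

#### 2. Spacetime

Write $\partial_\pm=\partial_t\pm\partial_x$, $y=(\alpha,\beta)$ and $y_\pm=\partial_\pm y$. The Einstein evolution equations are $\partial_\mp y_\pm=H=(H_\alpha,H_\beta)$, where
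$$H_\alpha=\beta_+\beta_--\Omega^2\big[4\pi(e+p)-\kappa r^{-2}\big],\qquad H_\beta=-2\beta_+\beta_-+\Omega^2\big[4\pi(e-p)-\kappa r^{-2}\big]. \tag{3.3}$$
With $R=r^2$ and $R_\pm=\partial_\pm R$, the remaining Einstein equations are the constraints $\mathcal C_\pm=0$, where
$$\mathcal C_\pm=\pm2\partial_xR_\pm-\frac{R_\pm^2}{2R}-2\alpha_\pm R_\pm-2\kappa\Omega^2+16\pi R\Omega^2(E\mp S). \tag{3.4}$$
Initially $\Omega$, $1/r$ and $y_\pm$ are assumed bounded, with $\partial_xy=(y_+-y_-)/2$.

The constraints impose no smallness on the fluid. For instance, if $\int_0^xS$ is bounded, they are solved by $r=1$, $\beta_\pm=1$, $\Omega^{-2}=\text{const}+8\pi\int_0^xS$ with a large constant, and $\alpha_\pm=4\pi\Omega^2(E\mp S)-(1+\kappa\Omega^2)/2$.

### B. Numerical methods

#### 1. The grid

Fix $0<\lambda\le1/4$, and put $x_j=jh$, $\Delta t=\lambda h$ and $t_n=n\Delta t$. Cell $j$ belongs to the layer containing $x_j$, with ties going to the right. Its faces are at $x_{j\pm1/2}$, except that a face between different layers is placed at the interface.

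If all layers are at least $12h$ wide, every cell $I_j$ has width between $h/2$ and $3h/2$. The initial values of $U$, $D$ and $y_\pm$ are cell averages, and those of $y$ are point values. The metric variables use the undisplaced cells.

#### 2. The evolution step

1. Solve the Riemann problem at every face. In these solutions $D/\Sigma$ is constant through rarefactions, $D$ obeys its jump condition at shocks, and it may jump at $x/t=v^*$.

2. Move each interface by $v^*\Delta t$, so that $I_j$ becomes $I_j'$. Update $V=(U,D)$ by
$$|I_j'|\,\bar V_j=|I_j|\,V_j^n-\Delta t\,(f_{j+1/2}-f_{j-1/2}).$$
At a fixed face, $f$ is the Godunov flux. At an interface it is the flux of either ghost state through the moving boundary, namely $f=(p^*v^*,p^*,0)$.

3. If an interface has passed a cell centre, merge the shrinking cell with its neighbour in the same layer by averaging. Split the growing cell at the grid face, copying its value to both parts.

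4. In each cell solve $\dot U=G$, $\dot D=-D\Gamma$ for a time $\Delta t$, with the metric derivatives frozen at their values at $t_n$. This gives $V^{n+1}$.

5. Update the metric by
$$y^{n+1}_{\pm,j}=(1-\lambda)y^n_{\pm,j}+\lambda y^n_{\pm,j\pm1}+\Delta t\,H^n_j,\qquad y_j^{n+1}=y_j^n+\tfrac12\Delta t\,(y^n_{+,j}+y^n_{-,j}).$$

In flat space steps 4 and 5 are omitted. Energy, momentum and the rest mass of each fluid are then conserved exactly. Constant layers with a common pressure and velocity are transported without error.

Waves from different faces do not meet within a step. Let $V_h(t,x)$ be the exact solution formed from the Riemann fans on $[t_{n-1},t_n)$, and let $V^{n-}$ be its limit at $t_n$. Steps 2 and 3 replace $V^{n-}$ by its average $\bar V^n$ over intervals that have length at most $2h$ and lie within one layer. We call these the *averaging intervals*.

## IV. Convergence

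Let $t_*$ be the supremum of the times up to which the computed $y_\pm$ are bounded uniformly for all small $h$. In flat space $t_*=\infty$.

**Theorem.** *Assume (A1)–(A3) and take data as in section III A. Then $t_*>0$, and the following hold.*

1. *For each $t_f<t_*$ there are $d>0$ and $M$ such that, for all small $h$, the method is defined up to $t_f$, every layer has width at least $d$, and $w_\pm\le M$.*
2. *Every sequence $h\to0$ has a subsequence that converges on $[0,t_*)$ to an entropy solution. The interfaces converge locally uniformly, $U_h$ converges in $L^q_{\rm loc}$ for all $q<\infty$, and $D_h$ converges weakly-∗.*
3. *With gravity, $y$ and $y_\pm$ also converge in $L^q_{\rm loc}$. The limit metric is locally Lipschitz and solves (3.3). If the data satisfy the constraints, so does the limit.*

Below, $C$ denotes constants independent of $h$, and $\chi(x)=\exp(-|x|)$.

### A. Convexity and entropies

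Let $\ell_\pm=\partial_k\pm\partial_\theta$. Differentiating $U$ gives
$$\ell_\pm U=\frac Nc\,W^2(1\pm cv)^2\,(1,\lambda_\pm). \tag{4.1}$$
These are the eigenvectors of $F'(U)$.

**Lemma 3.** *For each $A$, the sets $\{w_+\le A\}$ and $\{w_-\le A\}$ are convex in the $U$ plane.*

*Proof.* The curve $w_+=A$ has tangent $\ell_-U$. By (4.1) it is a graph $S=g_A(E)$ over $E>0$, starting at the origin. Its slope $\tanh(A-k-\operatorname{artanh}c)$ decreases, so $g_A$ is concave.

Different graphs are disjoint, and their initial slopes $\tanh A$ increase with $A$. Hence $\{w_+\le A\}$ is the part of the cone, with its vertex, where $S\le g_A(E)$. This is convex. The other case follows by reflection. ∎

In particular $B_M=\{w_\pm\le M\}$ is compact and convex.

An entropy pair $(\eta,q)$ satisfies $\ell_\pm q=\lambda_\pm\ell_\pm\eta$ for $k>0$. It is *weak* if it extends continuously by zero to vacuum. We write
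$$\eta(U|\bar U)=\eta(U)-\eta(\bar U)-\nabla\eta(\bar U)(U-\bar U),\qquad \eta_*=-\Sigma .$$
The next lemma is the counterpart of the Hessian estimates used in [13,14].

**Lemma 4.** *(a) $\Sigma$ is concave. For $U,\bar U\in B_M$ with $\bar U\neq0$ we have $|\nabla\Sigma(\bar U)|\le C$ and $\eta_*(U|\bar U)\ge|U-\bar U|^3/C$.*

*(b) Every weak entropy pair is a uniform limit on $B_M$ of weak pairs that satisfy*
$$|\nabla\eta|\le C_\eta,\qquad -C_\eta\nabla^2\eta_*\le\nabla^2\eta\le C_\eta\nabla^2\eta_*\qquad\text{on }B_{2M}\setminus\{0\}.$$

*Proof.* Write $\eta=W(\sigma a+vTb)$ and $q=W(v\sigma a+Tb)$. The entropy conditions become
$$\mu a_k=b_\theta,\qquad b_k=\mu a_\theta,\qquad \mu=c\sigma/T. \tag{4.2}$$
From (4.1),
$$\nabla\eta=W(\xi_0-v\xi_1,\;\xi_1-v\xi_0),\qquad \xi_0=\frac{a+ca_k}T,\qquad \xi_1=\frac{a_\theta}T+\frac b\sigma .$$
The matrix $\nabla^2\eta\,F'$ is symmetric, so $\nabla^2\eta$ is diagonal in the basis $\ell_\pm U$. Its diagonal entries are
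$$\nabla^2\eta(\ell_\pm U,\ell_\pm U)=\frac Nc\,W(1\pm cv)\big[\ell_\pm\xi_0\mp\xi_1\pm c\,\ell_\pm\xi_1-c\,\xi_0\big]. \tag{4.3}$$

(a) For $\Sigma$ we have $a=1$ and $b=0$. Its gradient is bounded on $B_M$, and the bracket in (4.3) equals $-2c/T$. This proves concavity.

On $B_M$, equations (2.1), (4.1) and (4.3) give
$$\nabla^2\eta_*\ge\frac{\sigma c^2}{CN^2}\,I\ge \frac{e^{\gamma-2}}C\,I\ge \frac EC\,I,$$
where the last step uses $\gamma<3$. Integrating along the segment from $\bar U$ to $U$ yields $\eta_*(U|\bar U)\ge(E+\bar E)|U-\bar U|^2/C$. Finally, $|U-\bar U|\le\sqrt2(E+\bar E)$.

(b) The coefficients of (4.2) do not depend on $\theta$. Mollifying $a$ and $b$ in $\theta$ therefore gives weak pairs that converge locally uniformly to the original one. They are smooth for $k>0$, by (4.2). For such a pair, $\sigma a$, $b$ and all their $\theta$-derivatives vanish as $k\to0$.

The following estimates are locally uniform in $\theta$ and also hold for all $\theta$-derivatives. Suppose $a=O(k^{-s})$ with $0\le s\le2/(\gamma-1)$. This is true for the largest such $s$. Then
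$$b=\int_0^k\mu a_\theta\,dk=O(k^{1-s}\mu),\qquad a_k=b_\theta/\mu=O(k^{1-s}).$$
So $s$ can be replaced by $\max\{s-1,0\}$. After finitely many repetitions we obtain
$$a=O(1),\qquad b=O(k^2\sigma),\qquad a_k=O(k),\qquad a_{kk}=a_{\theta\theta}-\frac{\mu_k}\mu a_k=O(1).$$
Thus $\xi_0$, $\xi_1$ and $\ell_\pm\xi_1$ are bounded, and
$$\ell_\pm\xi_0\mp\xi_1=\frac{(1+c_k)a_k+ca_{kk}}T-c\,\xi_0\pm\Big(\frac{ca_{k\theta}}T-\frac b\sigma\Big)=O(k).$$
The bracket in (4.3) is therefore $O(c)$, and comparison with (a) proves the claim. ∎

Now consider a left-facing shock with speed $s$. Differentiating the jump conditions along the shock curve gives Lax's identity [21],
$$[q]-s[\eta]=\int_{e_L}^{e^*}s'(e)\,\eta\big(U_L|U(e)\big)\,de, \tag{4.4}$$
where brackets denote right minus left. Lemma 1 gives $s'<0$, so every shock produces $\Sigma$.

If both end states lie in $B_M$, the shock curve between them lies in $B_{2M}$. For the pairs of Lemma 4(b), the production of $\eta$ is then bounded in absolute value by $C_\eta$ times that of $\Sigma$. Right-facing shocks are symmetric.

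### B. Bounds

Fix $K$ and $t_f$. We consider the steps with $t_n\le t_f$, for as long as the metric derivatives used satisfy $|y_\pm|\le K$.

During step 4, a direct calculation from (3.1) gives
$$(1\pm cv)\,\dot w_\pm=-c(\alpha_t+v\alpha_x)\mp(v\alpha_t+\alpha_x)-2c(\beta_t+v\beta_x),\qquad \dot\Sigma=-\Gamma\Sigma .$$
By (A3), and since $|S|,e,p\le E$, there is a constant $C_1$ independent of the state such that
$$|\dot w_\pm|\le C_1K,\qquad |\dot E|\le C_1KE,\qquad |\dot\Sigma|\le C_1K\Sigma. \tag{4.5}$$
In particular step 4 is well defined. It leaves vacuum unchanged and never creates it.

**Lemma 5.** *There is $d>0$, depending on $K$ and $t_f$ but not on $h$, such that for $h\le d/12$ all these steps are defined and every layer has width at least $d$.*

*Proof.* We argue by induction on the step. If there is no bounded layer, take $d=1$.

The exact evolution conserves energy, including across interfaces. Since $|S|\le E$, it multiplies $\int\chi E$ by at most $\exp\Delta t$. Averaging multiplies this integral by at most $\exp(2h)$, and step 4 by at most $\exp(C_1K\Delta t)$. Hence $\int\chi E\le C$. The bounded layers stay in a fixed compact set, so each has energy at most some $\mathcal E$.

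No entropy crosses an interface, and shocks produce it. Averaging can only increase $\int\Sigma$ over a layer, by concavity. With (4.5), each bounded layer therefore has entropy at least some $\mathcal S>0$.

Since $E\ge eW^2$ and $\sigma\le2e/T$, we have $\Sigma\le2E/(WT)$. The set of states on which $WT$ is below a given bound has bounded $e$ and $W$. So for each $\delta>0$ there is $C_\delta$ with
$$\Sigma\le\delta E+C_\delta\quad\text{for all states}.$$
Integrate this over the layer with $\delta=\mathcal S/(2\mathcal E)$. Its width is at least $d=\mathcal S/(2C_\delta)$, which also allows the next step to be taken. ∎

**Lemma 6.** *At these steps, and in the Riemann fans between them,*
$$w_\pm\le M:=3^{\,1+4t_f/(\lambda d)}\,(M_0+C_1Kt_f).$$

*Proof.* The initial averages satisfy $w_\pm\le M_0$ by Lemma 3. Suppose $w_\pm\le A$ at time $t_n$, with $A\ge0$, and put $A_l=A+C_1Kl\Delta t$. We claim that for $0\le l\le d/(3h)$ the following hold at $t_{n+l}$:

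* (a) $w_+\le A_l$ at points more than $3hl$ from the left end of their layer, and $w_-\le A_l$ at points more than $3hl$ from the right end;
* (b) $w_\pm\le3A_l$ everywhere.

Both are clear for $l=0$. Assume them for some $l$ with $3hl<d$.

By (a) and Lemma 5, each interface has $w_+\le A_l$ in the cell on its left and $w_-\le A_l$ in the cell on its right. Lemma 2 then gives $w_\pm\le3A_l$ in every fan. Averaging preserves this by Lemma 3, and (4.5) gives (b) for $l+1$.

For (a), take a point more than $3h(l+1)$ from the left end of its layer at the new time. Its averaging interval has length at most $2h$, and waves and interfaces move at most $h/4$. So that interval meets only old cells, and fans from faces, that reach more than $3hl$ from the old left end. It does not meet the fan from that end.

The cells concerned have $w_+\le A_l$. By Lemma 2 so do the fans, including one from the right end of the layer. Lemma 3 and (4.5) give (a) for $w_+$, and $w_-$ is symmetric.

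The claim covers a time of at least $\lambda d/4$. Restarting it at most $1+4t_f/(\lambda d)$ times proves the lemma. ∎

We can now show that $t_*>0$. Let $K_0$ bound $y_\pm$ initially, and take $K=K_0+1$ and $t_f=1$. While $|y_\pm|\le K$, Lemma 6 bounds the fluid, and step 5 bounds $\Omega$ and $1/r$. Thus $|H|\le C$, and step 5 gives $|y^n_\pm|\le K_0+Ct_n$. By induction $|y_\pm|\le K$ up to time $\min\{1,1/C\}$.

Part 1 of the theorem follows. From now on we fix $t_f<t_*$.

### C. Compactness

**Lemma 7.** *The total production of $\Sigma$ at shocks, weighted by $\chi$, is bounded. Moreover $0\le D_h\le Y_0\Sigma(U_h)$, and*
$$\sum_n\int\chi\,\eta_*(U^{n-}|\bar U^n)\,dx\le C,\qquad \sum_n\int\chi\,|V^{n-}-\bar V^n|\,dx\le Ch^{-2/3}. \tag{4.6}$$

*Proof.* An averaging interval with $\bar U=0$ is entirely vacuum and can be ignored. On the others,
$$\eta(\bar U)-\eta(U^-)=-\eta(U^-|\bar U)-\nabla\eta(\bar U)(U^--\bar U). \tag{4.7}$$
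The last term has mean zero on each averaging interval. For $\eta=\eta_*$, its integral against $\chi$ is therefore $O(h)$ per step.

The flux term $\int\chi'\Sigma v$ and step 4 also change $\int\chi\Sigma$ by $O(h)$ per step. The remaining changes are the shock production and the first sum in (4.6). Both are non-negative and $\int\chi\Sigma$ is bounded, so both are bounded. Lemma 4(a) and Hölder's inequality, over $O(1/h)$ steps, give the second estimate for $U$.

Let $Y=D/\Sigma$. Since shocks conserve $D$ and produce $\Sigma$, $Y$ decreases on passing through a shock. It is unchanged by rarefactions and by step 4. The bound $D\le Y_0\Sigma$ survives averaging because $\Sigma$ is concave.

It follows also that the bounded quantity $Q=DY$ satisfies $\partial_tQ+\partial_x(Qv)\le0$ in the fans. Denote means over an averaging interval by angle brackets, and put $\tilde Y=\langle D^-\rangle/\langle\Sigma^-\rangle$. As $\Sigma(\bar U)\ge\langle\Sigma^-\rangle$,
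$$\langle Q^-\rangle-Q(\bar V)\ge\big\langle\Sigma^-(Y^--\tilde Y)^2\big\rangle .$$
The balance of $\int\chi Q$ then gives $\sum_n\int\chi\,\Sigma^-(Y^--\tilde Y)^2\le C$. Finally,
$$D^--\bar D=\Sigma^-(Y^--\tilde Y)+\tilde Y\big(\Sigma^--\langle\Sigma^-\rangle\big).$$
In the second sum of (4.6), these two terms contribute $O(h^{-1/2})$ and $O(h^{-2/3})$. ∎

We use the following result of Chen and Schrecker [16, Theorem 6.2]. Their hypotheses of hyperbolicity, genuine nonlinearity and power-law behaviour at vacuum follow from (A1) and (A2).

> *Let $\nu$ be a probability measure with bounded support in $\{(e,\theta):e\ge0\}$. Suppose that*
> $$\langle\nu,\eta_1q_2-\eta_2q_1\rangle=\langle\nu,\eta_1\rangle\langle\nu,q_2\rangle-\langle\nu,\eta_2\rangle\langle\nu,q_1\rangle \tag{4.8}$$
> *for all weak entropy pairs. Then its support is one point or is contained in $\{e=0\}$.*

They write the Euler equations using baryon number and momentum. That system has the same Riemann invariants and characteristic speeds as ours, and hence the same entropy pairs.

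**Lemma 8.** *Along a subsequence, the interfaces converge uniformly and $U_h$ converges almost everywhere.*

*Proof.* The numerical interfaces have speed at most $\tanh M$. By the Arzelà–Ascoli theorem they converge along a subsequence to timelike Lipschitz curves, which are at least $d$ apart.

Let $\omega$ be an open rectangle with compact closure inside one limit layer. For small $h$ it contains only that fluid. Take a pair from Lemma 4(b). On $\omega$, the distribution $\partial_t\eta(U_h)+\partial_xq(U_h)$ has four parts: the shock production, the jumps from step 4, and the two terms of (4.7).

The first three parts are bounded measures, by (4.4), Lemma 4(b) and Lemma 7. They are therefore precompact in $W^{-1,8/7}(\omega)$.

The fourth has mean zero on each averaging interval. By (4.6), its action on a test function $\varphi$ is at most
$$Ch^{3/4}\|\varphi\|_{C^{3/4}}\,h^{-2/3}\le Ch^{1/12}\|\varphi\|_{W_0^{1,8}} .$$
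It thus tends to zero in $W^{-1,8/7}(\omega)$.

The sum of the four parts is bounded in $W^{-1,\infty}(\omega)$. By interpolation it is precompact in $H^{-1}_{\rm loc}(\omega)$. The div–curl lemma [22] now gives (4.8) for the Young measure of $(e_h,\theta_h)$ at almost every point, first for a countable dense family of these pairs. Lemma 4(b) extends it to all weak pairs.

By the quoted theorem the Young measure of $U_h$ is a point mass, because all vacuum states have $U=0$. So $U_h$ converges strongly on $\omega$. Countably many such rectangles cover the interiors of the layers. ∎

The step functions in time formed from $V^n$ and $\bar V^n$ have the same limits as $V_h$. To see this, note that $V^{n-}=V^{n-1}$ on the middle half of every cell away from the interfaces. On such a cell, self-similarity of the fans gives, for $t_{n-1}\le t<t_n$,
$$\int|V_h(t)-V^{n-1}|\le\int|V^{n-}-V^{n-1}|\le3\int|V^{n-}-\bar V^n| .$$
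By (4.6) the differences are $O(h^{1/3})$ in $L^1_{\rm loc}$ of spacetime. The cells near the interfaces, and step 4, add only $O(h)$.

Next consider the metric variables $z=(y,y_+,y_-)$. Let $\delta_l$ denote the difference under a shift by $l$ cells, and let $\|\cdot\|$ be the $L^1$ norm with weight $\chi$. The function $H$ is Lipschitz on the range of the computed values, so step 5 gives
$$\|\delta_lz^{n+1}\|\le(1+Ch)\|\delta_lz^n\|+Ch\,\|\delta_l(e,p)^n\| .$$
The initial data and $(e,p)$ converge strongly. Gronwall's inequality therefore shows that $\sup_n\|\delta_lz^n\|\to0$ as $|lh|+h\to0$.

Step 5 also makes $\int\varphi z\,dx$ uniformly Lipschitz in $t_n$ for each smooth compactly supported $\varphi$. Mollifying in $x$ then gives equicontinuity in time. By the Kolmogorov–Riesz theorem, $z$ converges strongly along a further subsequence.

### D. The limit

Let $\varphi$ be smooth with compact support in $[0,t_f)\times\mathbb R$. Since $U_h$ is an exact weak solution between time levels,
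$$\iint\big(U_h\varphi_t+F(U_h)\varphi_x\big)+\int U^0\varphi(0,\cdot)=-\sum_{n\ge1}\int\varphi(t_n,\cdot)\big[(\bar U^n-U^{n-})+(U^n-\bar U^n)\big].$$
The first difference has mean zero on each averaging interval, so it contributes $O(h^{1/3})$ by (4.6). The second equals $\Delta t\,(G+o(1))$, uniformly. Strong convergence gives (3.1).

The same identity holds for $D$ in each layer separately, because no rest mass crosses an interface. Take a weak-∗ limit $D$ of $D_h$. Almost everywhere, including in vacuum,
$$D_h|v_h-v|\le Y_0\,\Sigma(U_h)\,|v_h-v|\to0 .$$
Hence $D_hv_h$ and $D_h\Gamma_h$ converge weakly to $Dv$ and $D\Gamma$. This gives the equality in (3.2).

For $\Sigma$ in one layer, take $\varphi\ge0$. The shock production and the term $\eta_*(U^-|\bar U)$ in (4.7) both have the required sign. The other term in (4.7) contributes $O(h^{1/3})$. This gives the inequality in (3.2). A diagonal argument as $t_f\to t_*$ completes part 2.

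Passing to the limit in step 5 gives $\partial_\mp y_\pm=H$ and $\partial_ty=(y_++y_-)/2$. These imply that $\partial_xy-(y_+-y_-)/2$ is constant in time, and it vanishes initially. So $y_\pm=\partial_\pm y$, and the metric is locally Lipschitz and solves (3.3).

It remains to propagate the constraints, by the usual Bianchi identity calculation (compare [17]). Put $J=R\Omega^2$. Equation (3.3) gives
$$\partial_-R_+=8\pi J(e-p)-2\kappa\Omega^2 .$$
Together with $e-p=E-\Pi$, this turns (3.4) into
$$\mathcal C_+=\partial_+R_+-\frac{R_+^2}{2R}-2\alpha_+R_++8\pi J(E-2S+\Pi).$$
The functions $R_+$ and $\alpha_+$ and their $\partial_-$ derivatives are locally bounded, so the product rule applies. Using (3.3) again, we find
$$\partial_-\mathcal C_+=16\pi\Big\{\partial_t\big[J(E-S)\big]+\partial_x\big[J(S-\Pi)\big]-J\big[(e-p)\alpha_+-2p\beta_+\big]\Big\}.$$
The braces contain $J$ times the difference of the two equations in (3.1), so they vanish. Likewise $\partial_+\mathcal C_-=0$.

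The functions $y_\pm$ are continuous in time with values in $L^1_{\rm loc}$, and $U$ is weakly continuous in time. By (3.4), $\mathcal C_\pm$ are then continuous in time as distributions. They vanish for all $t<t_*$ if they vanish initially. This proves part 3 and the theorem. ∎

## V. Conclusions

For barotropic fluids, the convergence that Millmore and Hawke observed in tests can be proved once the ghost state comes from a Riemann problem and the interface cells are updated conservatively. The proof needs no bound on shock strength, variation or material contrast, and no artificial atmosphere. It also yields global entropy solutions for layered special relativistic fluids with large data. With self-gravity, the fluid variables stay bounded and the interfaces stay apart for as long as the metric derivatives stay bounded.

The result has clear limits. The method is first order and uses exact Riemann and source solvers, and we report no numerical experiments. The theorem gives neither a rate nor uniqueness of the limit. It does not cover a regular stellar centre, more space dimensions, or a pressure that depends on an independent thermal variable. In the last case the invariant regions of Lemma 3 and the reduction theorem are not available.

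## Appendix: Copying the pressure and velocity

The condition of [1,2] copies $p$ and $v$ from the neighbouring fluid. We show that, with piecewise constant reconstruction and explicit Runge–Kutta time stepping, no fixed $\lambda$ makes it linearly stable for all materials.

Linearise in flat space about two fluids at rest, with the same pressure and sound speed $c$, and with the interface between cells 0 and 1. Their impedances are $Z_i=N_ic$. Assumptions (A1)–(A3) allow $Z_2/Z_1$ to be arbitrarily large at fixed $c$.

The Godunov and HLLE fluxes both linearise to
$$\frac d{dt}(p\pm Zv)_j=-\frac ch\big[(p\pm Zv)_j-(p\pm Zv)_{j\mp1}\big].$$
Here $p,v$ are perturbations, and $Z$ is the impedance of cell $j$ throughout. Look for a mode proportional to $\exp(st)$, put $\zeta=1+sh/c$, and take
$$(p,v)_j=p_0\,\zeta^{\,j}(1,-1/Z_1)\quad(j\le0),\qquad (p,v)_j=p_1\,\zeta^{\,1-j}(1,1/Z_2)\quad(j\ge1).$$
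The equations hold automatically except in cells 0 and 1, where they require
$$p_1(1-Z_1/Z_2)=2\zeta p_0,\qquad p_0(1-Z_2/Z_1)=2\zeta p_1 .$$
Hence
$$\zeta^2=-\Lambda,\qquad \Lambda=\frac{(Z_1-Z_2)^2}{4Z_1Z_2}.$$
For $\Lambda>1$ the mode decays away from the interface, and $s\Delta t=c\lambda(-1\pm i\sqrt\Lambda)$.

The forward Euler method amplifies this mode whenever $c\lambda(1+\Lambda)>2$. For any explicit Runge–Kutta method, the amplification factor is a non-constant polynomial in $s\Delta t$, so its modulus exceeds one for large $\Lambda$. By contrast, the theorem holds with $\lambda=1/4$ for every contrast.
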